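# Bouncing threads that leave their branch: relaxed and exact criteria for cut elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baelde, Doumane, Kuperberg and Saurin proved cut elimination for non-wellfounded μMALL proofs in which each infinite branch contains the visible part of a valid bouncing thread. They left open whether it suffices that the visible part meet the branch infinitely often. We prove that it does. Even hidden meetings suffice, unless the thread follows an infinite chain of inferences that wait for one another. We then give a thread condition that is necessary and sufficient for all fair reductions to converge to cut-free proofs.

## 1 Introduction

Non-wellfounded proofs express induction and coinduction through infinite derivations. A global condition selects the correct derivations and thereby decides, under the Curry–Howard correspondence, which recursive programs may be written.

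Cut elimination was obtained by Fortier and Santocanale [6] for additive logic and by Baelde, Doumane and Saurin [2] for μMALL. It was later extended to exponentials [11, 3]. These results require a straight thread along each infinite branch. Curzi and Leigh [4] recently reproved the μMALL result, in a calculus without axioms, through *external progressivity*. This condition on sets of branches, which originates in work of Afshari and Leigh, also uses straight threads.

The closest work is that of Baelde, Doumane, Kuperberg and Saurin [1], whose threads bounce on axioms and cuts. Such a thread has a hidden part, which cut reduction erases, and a visible part. Their main theorem requires the visible part to be *contained* in the branch it validates. They show that arbitrary meetings with the branch give an unsound system. Their conclusion proposes the intermediate criterion, in which the visible part meets the branch infinitely often.

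**Example 1.1.** Let T = νX.X. For a word w over {ν, μ}, let g_w be the finite proof of ⊢ T, T^⊥ that unfolds T or T^⊥ as w prescribes, from the bottom up, and ends with an axiom. Define a circular pre-proof of ⊢ T by

π_w = cut(g_w, π_w).

This is a stream transducer fed with its own output, where ν writes and μ reads. Its only infinite branch consists of cuts.

- π_ν normalises, but is rejected in [1] because all its unfoldings occur off the branch.
- π_{νμν} normalises, although its thread returns to the branch only in hidden parts.
- π_{μνν} has a thread with the same visible and hidden unfoldings, but outputs nothing.

Our criterion accepts the first two and rejects the third.

*Summary of the contributions.* We prove cut elimination under a condition called *support*, which includes the criterion proposed in [1] (Theorem 5.1). It covers all of μMALL^∞, with no assumption of circularity and no bound on cut formulas. We then characterise the pre-proofs on which fair cut elimination always succeeds (Theorem 6.2), and give decidable approximations that include the additives (Proposition 7.1).

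The argument of [1, 2] follows a branch of false sequents and extracts decreasing ordinals from a thread. It does not apply when unfoldings happen off the branch, where sequents need not be false. We use instead a minimality argument and a game on a cut formula of least rank. The game is a variant of the usual evaluation game of the μ-calculus. Traces, residuals and persistent slices come from [1, 2], and the view of threads as token paths goes back to Girard [7].

*Organization of the contributions.* Sections 2 and 3 recall pre-proofs and their reduction. Section 4 defines the criterion and Section 5 proves cut elimination. Section 6 gives the exact criterion and Section 7 treats decidability.

## 2 The pre-proofs of μMALL^∞

*Formulas* are the closed expressions built from atoms a, a^⊥, the units 1, ⊥, 0, ⊤, the connectives ⊗, ⅋, ⊕, & and the binders μX, νX. Negation is De Morgan duality, with X^⊥ = X and operands kept in order.

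We write φ·l and φ·r for the operands of a binary formula, and φ·i for the unfolding of a fixed point. This notation extends to words. The *closure* cl(φ) is the finite set of all formulas φ·w, and the *rank* of φ is its cardinality.

An *unfolding sequence* is an infinite sequence with φ_{j+1} = φ_j·x_j for letters x_j. Among the formulas occurring infinitely often in it, one is least in the subformula order, and it is a fixed point [5]. We speak of a *ν-sequence* if that formula is a ν-formula. Exactly one of an unfolding sequence and its dual is a ν-sequence.

**Lemma 2.1.** Dual formulas have equal rank. If ψ ∈ cl(φ), then cl(ψ) ⊆ cl(φ), with equality when the ranks are equal. Moreover φ^⊥ ∉ cl(φ).

*Proof.* Only the last claim needs an argument. If φ·w = φ^⊥, then w is nonempty and φ^⊥·w = φ. The unfolding sequence from φ along w^ω has its own dual as a tail. So both or neither are ν-sequences, which is impossible. ∎

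A *pre-proof* is a possibly infinite tree built from the one-sided rules of MALL, including cut and the axiom ⊢ φ, φ^⊥, and from the rules that infer ⊢ Γ, φ from ⊢ Γ, φ·i. Rules other than axiom and cut are *logical*.

A *node* is an inference, and a *port* of a node is a formula occurrence in its conclusion. A logical node has one *principal* port. Each port of a premise is a *copy* of a context port, the *x-subport* of the principal port for some x ∈ {l, r, i}, or a *cut port*. We use "above" reflexively.

A cut-free pre-proof is a *proof* if along every infinite branch some occurrence can be followed, through copies and infinitely many subports, so as to give a ν-sequence.

## 3 The cut elimination process

We use the multicut reduction of [1], presented on graphs. Fix a pre-proof π.

### 3.1 Multicuts

A *network* consists of finitely many pairwise incomparable nodes of π, called *vertices*, and of disjoint pairs of their ports, called *edges*. The ends of an edge carry dual formulas. The graph must be a forest, without loops or parallel edges. The remaining ports of the vertices are *free*.

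A multicut is a network that is a tree, and its free ports form its conclusion. Removing an edge divides its tree into two *sides*.

### 3.2 Reduction rules and strategy

There are four kinds of *steps*. In each, the copy of a context port takes over its edge or stays free.

- **(cut)** Replace a cut vertex by its premises and join the cut ports.
- **(ax)** Remove an axiom vertex. If its ports were joined to p and q, join p to q. If only one was joined, to p, then p becomes free.
- **(int)** Replace two logical vertices whose principal ports are joined by their premises, and join the subports having the same letter. A & vertex keeps the premise selected by the opposite ⊕.
- **(ext)** Replace a logical vertex other than ⊤, whose principal port is free, by its premises. For &, choose one premise. The subports are free.

The removed vertices are *consumed*. The *parent* of a vertex of the new network is itself if it was already a vertex, and otherwise the vertex of which it is a premise.

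A port of an unconsumed vertex is *continued* by itself. A port of a consumed vertex is continued by its copy or by its subports. A port of a consumed axiom is continued by the port that was joined to the axiom's other port.

An edge not reduced by (int) has at most one *heir*: the same edge with its ends moved to copies, or its fusion with another edge by (ax). By inspection of the steps:

**(S)** A vertex in the tree of the heir of f lies on the same side of that heir as its parent does of f.

A *⊤-redex* is a ⊤ vertex whose principal port is free.

**Lemma 3.1.** A nonempty tree admits a step or a ⊤-redex.

*Proof.* Otherwise every vertex is logical and selects the edge at its principal port. There are fewer edges than vertices, so two vertices select the same edge. This gives an (int) step. ∎

Cut elimination starts from the multicut whose only vertex is the root. An (ext) step outputs its inference. For ⊗ it leaves two multicuts, and for & it leaves one for each choice of premise. A lone axiom is output. Firing a ⊤-redex outputs ⊤ and erases the multicut.

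A reduction sequence is *fair* if every redex is eventually fired or erased, in each of its copies. Following one multicut, and choosing one descendant at each output ⊗ or &, gives a *reduction path* M_0, M_1, …. Along a path of a fair sequence no redex stays available forever; we call any path with this property *fair*.

An infinite path is *successful* if it has a sequence of free ports, each continuing the previous one, that undergoes infinitely many (ext) steps and yields a ν-sequence. This says that the path outputs an infinite branch satisfying the condition of Section 2. By Lemma 3.1, a finite path of a fair sequence ends by outputting a leaf. Therefore:

*A fair sequence converges to a cut-free proof if and only if all its infinite paths are successful.*

## 4 Bouncing threads and pre-proof validity

### 4.1 Threads

A *slice* S of π keeps one premise of each & node. Let N be a network of nodes of S. A *position* is a triple (p, d, σ), where p is a port of a node of S above a vertex of N, d ∈ {↑, ↓}, and σ ∈ {l, r, i}* is a *stack*. A *walk* in N is a sequence of positions related by the following moves.

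- If p′ is a copy of p: from (p,↑,σ) to (p′,↑,σ), and from (p′,↓,σ) to (p,↓,σ).
- If p′ is the x-subport of p: a *push* from (p′,↓,σ) to (p,↓,xσ), a *pop* from (p,↑,xσ) to (p′,↑,σ), and a *visible move* from (p,↑,ε) to (p′,↑,ε).
- If p, q are the ports of an axiom: from (p,↑,σ) to (q,↓,σ).
- If p, q are the cut ports of a cut above N, or the ends of an edge: from (p,↓,σ) to (q,↑,σ). In the second case the move is a *crossing*.

A walk of S is a walk in the network consisting of the root. A position (p,↑,ε) is *visible*. A *thread* is an infinite walk that starts at a visible position. This is the pushdown description of bouncing threads in [1], and the visible part of a thread consists of visible positions. We shall often use the following observation.

**(P)** In a walk that starts upwards, a downward position at a principal port has a nonempty stack, since it is reached by a push.

At a position of a thread whose port carries φ, the *current formula* is φ·σ going up and (φ·σ)^⊥ going down. Only visible moves change it, from ψ to some ψ·x. A thread is *valid* if it has infinitely many visible moves and the resulting unfolding sequence is a ν-sequence.

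A *link* is a finite walk from (p,↓,ε) to (q,↑,ε) with no visible move. It can be reversed, and it can be performed on top of any stack.

**Lemma 4.1.** If a thread crosses an edge from q to p with empty stack, none of its earlier positions is above the side of p.

*Proof.* Otherwise it crossed from p to q earlier. Let p carry φ. The current formula ψ at the earlier crossing lies in cl(φ^⊥), and the later current formula φ lies in cl(ψ). This contradicts Lemma 2.1. ∎

**Lemma 4.2 (Residuals).** Let N → N′ be a step within S and t a walk in N. Delete from t the positions at consumed nodes, obtaining its *residual* t′.

1. t′ is a walk in N′. A deleted block between two surviving positions is replaced by one crossing.
2. Let a be an upward position of t at a port p of a vertex. The first surviving position from a on, if there is one, is upward and at a port continuing p. It is visible if a is.
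3. If t starts at a visible position, then a visible move loses its source only if it is the first move of t. The step is then (int) or (ext) on the first port of t.

*Proof.* A deleted block between surviving positions arises in one of three ways:

- a crossing, together with a move from or to a copy;
- a crossing, a bounce on the consumed axiom, and another crossing;
- a push of x, a crossing of the edge reduced by (int), and a pop of x.

Each becomes a crossing in N′ with the same stack. A bounce on a consumed cut also becomes a crossing. This proves (1), and (2) follows from the same inspection.

For (3), the source of the move is at the principal port of a consumed vertex. If it had a predecessor, that would be a downward position with empty stack at the opposite principal port, contrary to (P). ∎

A *run* in S is a sequence of steps within S, starting from the root, in which all trees are kept.

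**Lemma 4.3.** Consider a finite run in S that consumes a set F of nodes.

1. The ends of each edge of the final network are joined by a link of S whose intermediate positions are in F. Each free port p is reached by a walk of S from a visible position at the root to (p,↑,ε), whose earlier positions are in F. When a free port is continued, its walk is extended.
2. If a link joins the principal ports of x and y, and the run consumes one of them, then it consumes both in one (int) step.

*Proof.* Part (1) is an induction on the run. A (cut) step creates a link of one move. An (ax) step concatenates two walks through the axiom. An (int) step surrounds a link by a push and a pop. An (ext) step adds a visible move. Passing to a copy adds the corresponding move.

For (2), consider the first step that consumes x or y, say x. Just before it, the residual of the link starts at the principal port of x and so begins with a crossing. Hence the step is (int), and that crossing reaches a principal port with empty stack. Only a visible move could follow, so the link ends there. ∎

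### 4.2 Persistent slices

A link is *mismatching* if it joins the principal ports of a & node and a ⊕ node that select different letters. A slice is *persistent* if it has no mismatching link. The b-paths of [1] are links, so such a slice is also persistent in the sense of [1].

**Lemma 4.4.** Every infinite reduction path lies in a persistent slice.

*Proof.* Fix n, and choose d > n larger than the depths of the vertices of M_0, …, M_n. Perform the first n steps of the path, keeping all trees. Then repeat the following. If some vertex is a ⊤ node or has depth d, delete it and free the ports joined to it. Otherwise perform any step.

By Lemma 3.1 this ends with the empty network. Let S_n be a slice agreeing with the choices made. All its nodes of depth less than d, except ⊤ nodes, have been consumed.

A link between the principal ports of a & node and a ⊕ node cannot visit a ⊤ node. If it stays at depths less than d, the deletions therefore do not affect it. The proof of Lemma 4.3(2) shows that its endpoints were consumed together, so it is not mismatching.

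By König's lemma, a subsequence of (S_n) converges to a slice. Since links are finite, this slice is persistent, and it contains the path. ∎

### 4.3 Pre-proof validity

A logical node x *waits for* a logical node y if a link leads from the principal port of x to a non-principal port of y. A thread *stalls* if there are nodes x_0, x_1, …, each waiting for the next, such that the thread has a downward position at the principal port of every x_j.

**Definition 4.5.** A valid thread *supports* an infinite branch β if at least one of the following holds:

- **(a)** infinitely many of its visible positions lie on β;
- **(b)** it meets infinitely many nodes of β and does not stall.

A pre-proof is *supported* if, in each of its persistent slices, every infinite branch has a supporting thread.

Clause (a) is the relaxation proposed in [1]. In particular, every proof in the sense of [1] is supported.

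In Example 1.1, π_ν satisfies (a). In π_{νμν}, the thread from the root descends through principal ports only at μ nodes. These wait for nothing, so (b) holds.

In π_{μνν}, each μ node waits for the next one. The thread from the root is valid, meets every node of the branch, and never has more than one letter on its stack. Yet only (cut) steps are ever possible. So the empty stack in (a) cannot be replaced by a stack of length at most one, and the second condition of (b) cannot be dropped.

**Example 4.6.** A thread may make visible moves on two branches. Let A = νX. T ⅋ (T^⊥ ⊗ X). Derive ⊢ T, A^⊥ by repeating the rules ν (on T), μ, ⊗, ⅋. Derive ⊢ A by repeating ν, ⅋, ν (on T), ⊗. In both derivations, the left premise of ⊗ is the axiom ⊢ T, T^⊥. Now cut on A. The thread starting at T crosses this cut infinitely often and unfolds T alternately on the two branches. It supports both.

## 5 Cut elimination theorem for μMALL^∞

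**Theorem 5.1.** Every fair reduction sequence from a supported pre-proof converges to a cut-free proof.

The *trace* of a path is the set of nodes that occur as its vertices. By Section 3.2 and Lemma 4.4, it suffices to prove the following.

**Proposition 5.2.** Let (M_n) be an infinite fair path that is not successful, and let S be a slice containing it. Some infinite branch of its trace has no supporting thread in S.

Fix such a path and slice for the rest of the section.

### 5.1 Trace of a reduction path

An infinite branch β of the trace passes through exactly one vertex b_n of each M_n. A vertex is *stuck* if it belongs to M_n for all large n. Fairness gives:

**(F)** A stuck vertex is logical. Its principal port is never free, and is never joined to the principal port of a stuck vertex.

A thread t *persists* if, for every n, it has infinitely many positions above M_n. By Lemma 4.2 these positions form a thread t_n in M_n. Indeed, after an (ext) step on ⊗ the residual lies in a single tree, which must be the one kept by the path.

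**Lemma 5.3.** A thread supporting an infinite branch β of the trace persists. It meets infinitely many nodes of β, and has finitely many visible positions at each.

*Proof.* Whenever t_n is a thread in M_n, Lemma 4.1 allows it at most one visible position at each port of b_n. Under (b), the thread clearly persists, and the claim follows.

Under (a), we show by induction that t_n is a thread in M_n with infinitely many visible positions on β. Only finitely many of them are at b_n, so infinitely many are above b_{n+1}. This gives the induction step and the claim. ∎

A position of a persisting thread is *permanent* if it belongs to every t_n, that is, if it is above a stuck vertex. A valid persisting thread is *blocked* if it has a permanent position, and *unblocked* otherwise.

By Lemma 4.2(3), all visible moves after a permanent position are permanent. A blocked thread therefore has infinitely many permanent positions. Two successive permanent positions are adjacent in t_n for large n.

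A *region* is a sequence C = (C_n) of nonempty connected sets of vertices of M_n, such that the parents of vertices of C_{n+1} lie in C_n. An edge with both ends in C_n is *inner*. The other ports of vertices of C_n are its *boundary ports*.

We order regions by termwise inclusion. As each M_n is finite, the intersection of a chain of regions is a region, and at any given index it agrees with a member of the chain.

### 5.2 Blocked threads

Let g be stuck. When g ∈ M_n, let B_n(g) be the side of its principal edge that does not contain g. A region C *follows* g if C_n ⊆ B_n(g) for all large n.

Write g ▷ h if the principal port of g is at some time joined to a stuck vertex h. It then stays joined to the same port, which is non-principal by (F). By Lemma 4.3(1), g waits for h. The *chain* of g is the maximal sequence g = g_0 ▷ g_1 ▷ ⋯. Each finite part of it is eventually a non-backtracking path in M_n.

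A region C is *closed* if each boundary port of each C_n is either free, or joined to the principal port of a stuck vertex g such that C follows every vertex of the chain of g.

**Lemma 5.4.** There is a closed region C such that each stuck vertex is outside C_n for large n.

*Proof.* The region (M_n) is closed, and the intersection of a chain of closed regions is closed. By Zorn's lemma there is a minimal closed region C.

Suppose that a stuck vertex g_0 belongs to C_n for arbitrarily large n. It then belongs to C_n whenever it belongs to M_n. By (F) and closedness, its principal port is never a boundary port. So the next vertex of its chain also stays in C, and by induction the whole chain does.

If g_0 ∉ M_n, put C′_n = C_n. Otherwise let k(n) be largest such that g_0, …, g_{k(n)} are in M_n and already joined as in the chain, and put

C′_n = C_n ∩ B_n(g_{k(n)}).

This set is connected, and it is nonempty because the principal edge of g_{k(n)} is inner. The function k is nondecreasing, and B_n(g_{j+1}) ⊆ B_n(g_j) for j < k(n). With (S), this shows that C′ is a region.

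The region C′ follows the whole chain of g_0. Its only new boundary port at time n is joined to the principal port of g_{k(n)}. Thus C′ is closed and strictly smaller than C, a contradiction. ∎

Fix such a region C.

**Lemma 5.5.** Let β be an infinite branch with b_n ∈ C_n for all n. No blocked thread supports β.

*Proof.* Suppose that t is blocked and supports β. It has a position above some stuck vertex, and that vertex is outside C_n for large n. Later t_n visits C_n, so it crosses into C_n. By closedness, this crossing starts at the principal port of a stuck vertex g_0 whose chain C follows. Call this permanent position a_0.

*Clause (b) fails.* Let g_j be in the chain of g_0. For large n we have C_n ⊆ B_n(g_j) and g_0 ∉ B_n(g_j). Hence t_n has a downward position at the principal port of g_j.

This position is permanent, and the next permanent position is adjacent to it in t_n for large n. So the principal port of g_j is eventually joined to a stuck vertex. The chain is therefore infinite, and t stalls along it.

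*Clause (a) fails.* Otherwise Lemma 5.3 gives a visible position a after a_0, at a node b_m with g_0 ∈ M_m. In t_m, the position a is reached by crossing an edge f_m with empty stack.

For k ≥ m, consider the last position of t_k before a and its first position from a on. We claim that they form a crossing with empty stack of an edge f_k, and that b_k lies on the side entered. This holds for k = m. If it holds for k, then by (P) the next step is not (int) on f_k. So f_{k+1} is the heir of f_k, the stack is unchanged, and (S) gives the claim for k+1.

By Lemma 4.1, g_0 lies on the other side of f_k. The path from g_0 to b_k in M_k therefore traverses f_k in the same direction as the thread. Let d be the number of moves of t between a_0 and a. Since t_k goes from g_0 across f_k in at most d moves, f_k is among the first d edges of that path.

For large k we have b_k ∈ B_k(g_d), so the path begins with the principal edges of g_0, …, g_d. Thus the crossing of f_k starts at a principal port with empty stack, contrary to (P). ∎

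### 5.3 Unblocked threads

An unblocked thread *enters* a region D if it has infinitely many positions above every D_n, and has a position at a boundary port of some D_n.

**Lemma 5.6.** No unblocked thread enters C.

*Proof.* Let t be unblocked and have a position at a boundary port p of C_n. The port p is free or joined to a stuck vertex. So t_n makes no crossing at p, and this position must be the first of t_n.

By Lemma 4.2(2), each later t_k starts at a port continuing the first port of t_{k−1}. By Lemma 4.2(3), the visible moves of t_n are deleted one after another by steps on these ports.

If p is joined to a stuck vertex, no such step is possible. If p is free, these are (ext) steps yielding a ν-sequence, so the path is successful. Both cases are excluded. ∎

The next lemma is the core of the proof. Choosing an edge of least rank prevents threads from crossing it back and forth, as happens in Example 4.6.

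**Lemma 5.7.** Let D be a region that no unblocked thread enters. If some D_n has an inner edge, then D has a proper subregion that no unblocked thread enters.

*Proof.* Let r be the least rank of a formula on an inner edge of any D_n. Choose an inner edge e of rank r, in D_m say. Colour its two sides in D_m with 0 and 1. For n > m, give each vertex of D_n the colour of its parent.

An edge is *mixed* if its ends have different colours. A *block* is a maximal connected monochrome set of vertices. Let K_c be the closure of the formula at the end of e of colour c. By Lemma 2.1, K_0 ≠ K_1.

*Step 1: mixed edges.* For n ≥ m, let E_{n+1} be the graph induced on the children of D_n, coloured in the same way, before any tree is discarded. If the step consumes a ⊗ vertex of D_n whose principal port is a boundary port, add an auxiliary edge between its premises. Then E_{n+1} is a tree, and D_{n+1} is a subtree of it.

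The *successors* of a mixed edge of D_n are its heir, or the edges between subports that replace it in an (int) step, provided they lie in E_{n+1}. Every mixed edge of E_{n+1} is a successor of exactly one mixed edge of D_n. Indeed, edges created by (cut) and auxiliary edges are monochrome, and a mixed fusion comes from one mixed and one monochrome edge.

By induction on n we obtain:

**(K)** On every mixed edge of D_n, the formula at the end of colour c has closure K_c.

Heirs keep their formulas. Passing to subports stays within K_c, and the rank cannot fall below r on an edge of D_{n+1}. So Lemma 2.1 gives the induction step.

By (K) and Lemma 2.1, an axiom of D_n is incident to at most one mixed edge. It follows that successors of mixed edges are mixed.

A mixed edge has no successor only when one of its ends is a leaf of D_n that disappears. That leaf is either a vertex with rule 1, or an axiom whose other port is a boundary port.

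*Step 2: a game.* Players 0 and 1 own the ends of their colour. They play on pairs (n, f), where f is a mixed edge of D_n, starting from (m, e).

- If f has no successor, the player whose end disappears loses.
- Otherwise let f′ be its successor. If there are two, the owner of the ⊗ end chooses one.
- If f′ is an edge of D_{n+1}, play continues from (n+1, f′).
- If it is not, D_{n+1} lies on one side of f′ in E_{n+1}. The player whose end is on the other side loses.

An infinite play whose edge undergoes infinitely many (int) steps gives dual unfolding sequences at the two ends. The player whose sequence is a ν-sequence loses. Player 0 wins the other infinite plays.

The winning condition is Borel, so one player c has a winning strategy τ by Martin's theorem [8]. By Step 1, each pair (n, f) is reached by exactly one play.

*Step 3: the subregion.* Put D′_n = D_n for n < m. For n ≥ m we construct a block D′_n of D_n, of colour c, such that every mixed edge incident to it is reached by a play following τ. Let D′_m be the side of e of colour c.

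Given D′_n, let U be the set of its children in E_{n+1}. This set is connected, except when the step is (int) on a mixed edge whose ⊗ end lies in D′_n. In that case it has two components, one for each successor, and we keep only the one selected by τ.

The set U is nonempty. Otherwise D′_n is a single disappearing vertex. Since D_{n+1} is nonempty, that vertex has a mixed edge, on which c loses.

Every edge of E_{n+1} leaving U is a successor, allowed by τ, of a mixed edge incident to D′_n. If U were disjoint from D_{n+1}, then D_{n+1} would lie beyond one of these edges, and c would lose. So D′_{n+1} = U ∩ D_{n+1} is nonempty, and it is a block with the required property. Thus D′ is a proper subregion of D.

*Step 4: no unblocked thread enters D′.* Suppose that t does. It has infinitely many positions above each D_k but does not enter D. So it never visits a boundary port of D_k, and t_k lies entirely above D_k.

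Each visible move of t is eventually deleted by a step on the first port of some t_k. That port is on an inner edge of D_k. Hence every current formula of t has rank at least r.

Consider an upward position of t_k at the end of colour d of a mixed edge. Its current formula lies in K_d and has rank at least r, so its closure is K_d. The same holds for all later current formulas. If t_k crossed a mixed edge after this position, the first such crossing would give a current formula with closure K_{1−d} ≠ K_d. Therefore:

**(∗)** After an upward position at an end of a mixed edge, t_k stays above one block. This block is D′_k, since t has infinitely many positions above D′_k.

Now t has a position at a boundary port of some D′_n. This is not a boundary port of D_n, so n ≥ m and the port is on a mixed edge f_n. Taking the next position if necessary, t_n has an upward position a at an end of f_n.

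For k ≥ n, let a_k be the first position of t_k from a on. By Lemma 4.2(2), a_{k+1} is upward, at a port continuing that of a_k. This port is not a boundary port of D_{k+1}. By induction, a_k is at an end of a mixed edge f_k, and f_{k+1} is a successor of f_k.

By (∗), a_k is at a vertex of D′_k for every k ≥ n. So the pairs (k, f_k) form the tail of an infinite play following τ, and a_k is at the end owned by c.

Since t is unblocked, a_k is the first position of t_k for large k. From then on, the (int) steps on f_k delete exactly the successive visible moves of t. As t is valid, the end owned by c yields a ν-sequence. So c loses this play, a contradiction. ∎

### 5.4 Summary

*Proof of Proposition 5.2.* Consider the subregions of C that no unblocked thread enters. By Lemma 5.6, C is one of them. They are closed under intersections of chains: a thread entering the intersection at index n also enters any member that agrees with the intersection at n. By Zorn's lemma there is a minimal one, D.

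By Lemma 5.7, each D_n is a single vertex b_n. By Lemma 5.4 the sequence (b_n) is not eventually constant, so it defines an infinite branch β of the trace.

Suppose that t supports β. By Lemma 5.3 it persists and meets infinitely many nodes of β. By Lemma 5.5 it is unblocked. Every port of b_n is a boundary port of D_n, so t enters D, a contradiction. ∎

This proves Theorem 5.1. In particular, no supported pre-proof derives the empty sequent.

## 6 An exact criterion

Support is not necessary, because reduction may never reach a branch, and because the output may be produced by threads that avoid it. We now account for both possibilities, using conditions on walks alone. Fix a persistent slice S.

A finite, downward closed set F of nodes of S, containing no ⊤ node, is *saturated* if the principal port p of each logical node of F satisfies one of the following:

- a link within F joins p to a principal port;
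- a walk within F leads from a visible position at the root to (p,↑,ε).

Finite unions of saturated sets are saturated. A node is *live* if it belongs to a saturated set, and a branch is live if all its nodes are.

The *frontier* of F is the set of minimal nodes of S outside F. Call two frontier nodes adjacent if a link with all intermediate positions in F joins them. Two nodes outside F are *connected over F* if they lie above the same component of this graph.

**Lemma 6.1.** Let a finite run in S consume a set G and end in a network N.

1. G is saturated, and two nodes are connected over G exactly when they lie above the same tree of N.
2. If F is saturated, every tree of N with a vertex in F admits a step within S that consumes only nodes of F.

Consequently the run extends to one consuming exactly G ∪ F. Nodes connected over a saturated set are also connected over its saturated subsets.

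*Proof.* Saturation follows from Lemma 4.3(1). The vertices of N form the frontier of G, and its edges give adjacencies by the same lemma. Conversely, a link witnessing an adjacency has a residual of two positions, which is a crossing.

For (2), we may assume that the vertices of the tree that lie in F are logical, with principal ports that are not free. Let x be one of them, with principal port p, and take the walk within F provided by saturation.

If it is a link, its other endpoint is unconsumed by Lemma 4.3(2), so its residual starts with a crossing at p. If it comes from the root, its residual starts at a free port, and so ends with a crossing at p. In both cases p is joined to a vertex in F.

Counting edges as in Lemma 3.1 gives an (int) step on two vertices in F. It stays within S by persistence and Lemma 4.3(1).

The consequences follow by iterating (2), since steps never merge trees. ∎

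An *anchor* for an infinite branch β is a walk t of S, starting from a visible position at the root, with the following two properties.

- Either t is a valid thread through live nodes, or t ends with a visible position at the principal port of a ⊤ node and all its earlier positions are at live nodes.
- For every saturated F, some node of t outside F is connected over F to the nodes of β outside F.

**Theorem 6.2.** For a pre-proof π, the following are equivalent.

1. Every fair reduction sequence from π converges to a cut-free proof.
2. In every persistent slice, every live infinite branch has an anchor.
3. In every persistent slice, every live infinite branch has an anchor or a supporting thread.

*Proof.* Clearly (2) implies (3).

*(3) implies (1).* Suppose that an infinite fair path (M_n) is not successful. Lemma 4.4 and Proposition 5.2 give a persistent slice and an unsupported infinite branch β of the trace. The nodes of β are consumed, hence live. So β has an anchor t.

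The first n steps of the path form a run, and M_n is the tree of its final network that lies below the tail of β. The residual t_n of t is a walk, so it lies above a single tree. By the second property of anchors, that tree is M_n. Moreover t_n starts at a free port.

No stuck vertex is live. Indeed, suppose that one belongs to a saturated set F. For large n, all vertices of M_n in F are stuck, and Lemma 6.1(2) contradicts fairness. Hence every position of t at a live node is eventually deleted.

If t ends at a ⊤ node, then t_n is eventually reduced to its last position. This gives a ⊤-redex that stays available forever, contrary to fairness. Otherwise t is an unblocked thread starting at a free port, and the path is successful as in Lemma 5.6. Both cases are contradictory.

*(1) implies (2).* Let β be a live infinite branch of a persistent slice S. By Lemma 6.1, some infinite run in S consumes every live node. Let F_n be the set consumed by its first n steps. Following the tree below the tail of β, and ignoring steps in other trees, gives an infinite reduction path P.

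If a ⊤-redex stays available forever along P, let t be the walk from the root to its port given by Lemma 4.3(1).

Otherwise P is fair: the vertices of any other redex are live by Lemma 6.1(1), and so are eventually consumed. Interleaving P with fair steps on the other multicuts gives a fair reduction sequence. By (1), P is successful. The free ports witnessing success are reached by walks from the root that extend one another, by Lemma 4.3(1). Let t be their union, which is a valid thread through live nodes.

In both cases, for all large n, some node of t is connected over F_n to the tail of β. Every saturated set is contained in some F_n. By Lemma 6.1, t is an anchor. ∎

Thus every criterion that guarantees the success of all fair reductions implies condition (3).

## 7 Decidability properties

A pre-proof is *circular* if it has finitely many subtrees up to renaming. The *height* of a walk is the supremum of the lengths of its stacks. In [1], bouncing validity of circular pre-proofs is shown to be undecidable, and a bounded-height version is decided in the multiplicative fragment. Bounding the height of the links that define persistence as well lets us include the additives and clause (a).

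Call a pre-proof *k-supported* if, in every slice with no mismatching link of height at most k, every infinite branch carries infinitely many visible positions of some valid thread of height at most k. Persistent slices are among these slices, so Theorem 5.1 applies to k-supported pre-proofs.

**Proposition 7.1.** Given a circular pre-proof and k, it is decidable whether the pre-proof is k-supported.

*Proof.* The pre-proof is a regular tree with finitely many formulas and sequents of bounded size. Positions with stacks of length at most k form finitely many copies of this tree. Slices and branches are sets of nodes. Given a slice, the move relation is definable in monadic second-order logic (MSO).

The existence of a mismatching link is a reachability property of this graph. Validity of a thread is a Muller condition on current formulas, together with a Büchi condition on visible moves. Clause (a) is another Büchi condition. The existence of an infinite path satisfying an ω-regular condition is MSO-definable.

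Being k-supported is therefore expressed by an effectively constructed MSO sentence. The MSO theory of a regular tree is decidable by Rabin's theorem [9]. ∎

## 8 Conclusion

The visible part of a bouncing thread need only meet its branch infinitely often, as proposed in [1]. Hidden meetings also suffice unless the thread stalls, which is what happens in the unsound example of [1]. Adding liveness and anchors gives a criterion that is exact for fair multicut reduction.

We have not treated exponentials, for which the bouncing threads would have to record duplications, as in the geometry of interaction of [7]. It would also be useful to know whether the methods that transfer straight-thread cut elimination to richer systems [3, 11], or the reducibility method of [4], can carry the present criterion. For the game-theoretic reading of infinite proofs that underlies Lemma 5.7, see [10].

## References

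[1] D. Baelde, A. Doumane, D. Kuperberg, A. Saurin. Bouncing threads for infinitary and circular proofs. arXiv:2005.08257, 2020. Conference version in LICS 2022.

[2] D. Baelde, A. Doumane, A. Saurin. Infinitary proof theory: the multiplicative additive case. CSL 2016.

[3] E. Bauer, A. Saurin. A uniform cut-elimination theorem for linear logics with fixed points and super exponentials. arXiv:2506.14327, 2025.

[4] G. Curzi, G. E. Leigh. Making progress: reducibility candidates and cut elimination in the ill-founded realm. arXiv:2602.01299, 2026.

[5] A. Doumane. *On the infinitary proof theory of logics with fixed points.* PhD thesis, Université Paris Diderot, 2017.

[6] J. Fortier, L. Santocanale. Cuts for circular proofs: semantics and cut-elimination. CSL 2013.

[7] J.-Y. Girard. Geometry of interaction I: interpretation of System F. Logic Colloquium '88, 1989.

[8] D. A. Martin. Borel determinacy. *Annals of Mathematics* 102, 1975.

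[9] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Transactions of the AMS* 141, 1969.

[10] D. Niwiński, I. Walukiewicz. Games for the μ-calculus. *Theoretical Computer Science* 163, 1996.

[11] A. Saurin. A linear perspective on cut-elimination for non-wellfounded sequent calculi with least and greatest fixed points. TABLEAUX 2023.
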